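\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ul}{\underline}
\newcommand{\wh}{\widehat}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Diag}{Diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\tow}{tow}

\title{Assignment Flows for Data Labeling on Graphs:\\ Convergence Time and Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Assignment flows are systems of coupled replicator equations that label data on a graph. For symmetric weights and almost all data they are known to converge to a labeling, and convergence is exponentially fast near a stable labeling. The time needed to get there has not been known.

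This paper determines that time, both for the flow and for its geometric Euler discretization. With the standard uniform weights on $3\times3$ neighborhoods and at least three labels, it is a tower of exponentials. For randomly perturbed images with $m$ pixels, the height of the tower is $\Theta(m)$ in the worst case. It is $\Theta(\log m)$ with high probability even for a constant image with weak Gaussian noise. The usual entropy-based termination criterion, by contrast, is met after a time independent of $m$. Halving the weight of the central pixel leaves the stable labelings unchanged and reduces the two convergence times to $e^{\Theta(m)}$ and $m^{\Theta(1)}$. The exact limit can then be computed in smoothed polynomial time. The worst-case upper bounds hold on all graphs of bounded degree. The mechanism behind the lower bounds also shows that multiplicative weights has no elementary last-iterate rate in two-player potential games.
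\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Problem and Motivation}

Data labeling asks for one of $n$ labels at each of the $m$ vertices of a graph, chosen to fit both the local data and the labels of the neighbors. The assignment flow \cite{APSS} obtains such a labeling as the limit of a smooth dynamical system. Zern, Zeilmann and Schn\"orr \cite{ZZS} proved that, under a symmetry assumption on the weights, the limit exists and is integral for almost every initial point. They also characterized the exponentially stable labelings and gave explicit neighborhoods from which the flow and its Euler discretization converge at an exponential rate.

To turn these results into a guarantee for an algorithm, one needs to know when such a neighborhood is reached. In practice, integration is stopped once the average entropy of the assignments is small, and this happens quickly even for large images. It is natural to expect that the flow has essentially converged by then. We show that it can remain away from its limit for a time that exceeds every fixed iterate of the exponential function of $m$. We identify the cause, prove matching upper bounds, and show how to remove the cause.

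\subsection{Assignment Flow}

Let $I$ be the set of vertices and $J=\{1,\dots,n\}$ the set of labels. The data are a matrix $D\in\R^{m\times n}$, where $D_{ij}$ is the cost of label $j$ at vertex $i$. The weights form a row-stochastic matrix $\Omega=(\omega_{ik})$ with positive diagonal, and $\mathcal N_i=\{k\colon\omega_{ik}>0\}$. For $x\in\R^n$ and a probability vector $p$, put
\[
\sigma(x)=\frac{e^{x}}{\sum_j e^{x_j}},\qquad R_p=\Diag(p)-pp^\top,\qquad \exp_p(x)=\sigma(\log p+x).
\]
These maps act on matrices row by row. The differential of $\sigma$ at $x$ is $R_{\sigma(x)}$. In the parametrization of \cite{SS}, the assignment flow $W(t)$ is given by
\begin{equation}\label{eq:flow}
\dot S=R_S(\Omega S),\qquad S(0)=\sigma(-\Omega D),\qquad W(t)=\sigma\Big(\int_0^tS(u)\,du\Big).
\end{equation}
The geometric Euler scheme \cite{ZSPS,ZZS} with step size $h>0$ is
\begin{equation}\label{eq:euler}
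S(t+h)=\exp_{S(t)}\big(h\,\Omega S(t)\big),\qquad t=0,h,2h,\dots
\end{equation}
We keep $S$ constant between these times and let $h=0$ stand for the flow \eqref{eq:flow}. The \emph{settling time} of vertex $i$ and the \emph{convergence time} are
\[
\tau_i=\inf\big\{t\ge0\colon \text{for some $j$, } S_{ij}(u)>\tfrac12\text{ for all }u\ge t\big\},\qquad \tau=\max_{i\in I}\tau_i .
\]

Our main example is a pixel grid with $3\times3$ neighborhoods, truncated at the image boundary. Give each adjacent pixel the weight $1$ and the central pixel the weight $\kappa$, and normalize the rows. We denote the resulting matrix by $\Omega_\kappa$. Thus $\Omega_1$ is the usual matrix of uniform weights.

\subsection{Objectives and Results}

The first objective is to determine $\tau$ for noisy data. Some noise is necessary, because $\tau$ is unbounded near the boundary of a basin of attraction. Write $\tow(L)$ for a tower of $L$ exponentials and $\log^*$ for its inverse. For a fixed number $n\ge3$ of labels, we obtain the following orders of magnitude.

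\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lccl}
 & $\Omega_1$ & $\Omega_{1/2}$ & \\ \hline
$\tau$, worst image plus noise & $\tow(\Theta(m))$ & $e^{\Theta(m)}$ & Theorems \ref{thm:upper}, \ref{thm:lower}\\
$\tau$, simple image plus weak noise & $\tow(\Theta(\log m))$ & $m^{\Theta(1)}$ & Theorem \ref{thm:noisy}\\
fraction of its pixels unsettled at time $t$ & $e^{-\Theta(\log^*t)}$ & $t^{-\Theta(1)}$ & Theorem \ref{thm:noisy}\\
time until the entropy criterion is met & $O(1)$ & $O(1)$ & Theorem \ref{thm:entropy}\\ \hline
\end{tabular}
\end{center}

The lower bounds in the second and third row hold for \emph{every} large image with bounded costs and Gaussian noise of any fixed variance. The last row holds for nonsymmetric weights as well.

The towers are caused by ties. A pixel whose label has been supported for a time $t$ gives the other labels a probability $e^{-\Theta(t)}$. Suppose a neighbor now changes its label and creates a tie. The pixel can follow only by reinforcing this small probability, which takes time $e^{\Theta(t)}$. Meanwhile the next pixel accumulates support, and the argument repeats. A thin bar of one label along an edge between two other labels produces such a cascade.

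The second objective is to make the limit computable. The weights $\Omega_{1/2}$ admit no ties and have the same stable labelings as $\Omega_1$. For tie-free weights, we show that an adaptive integrator finds the exact limit of the continuous-time flow in smoothed polynomial time (Theorem \ref{thm:algo}).

\subsection{Related Work}

Convergence of the flow was established in \cite{ZZS}, building on \cite{LA}. The Euler scheme was interpreted as a DC programming method, and its convergence analyzed, in \cite{SBS}. We know of no earlier bound on the time needed to reach a basin of attraction.

Volume arguments for replicator dynamics go back to Eshel and Akin \cite{EA}. Cheung and Piliouras \cite{CP} used volume expansion in the space of cumulative payoffs to show that multiplicative weights in zero-sum games keeps returning to nearly pure strategies. Lemma \ref{lem:volume} adapts this idea. It is uniform in the size of the graph, and it applies to modified trajectories that may be selected depending on the data. The latter feature is what allows us to bound the duration of ties. Our noise model is that of smoothed analysis \cite{ST}.

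Both ingredients of the tower are classical. Sojourn times grow geometrically along attracting heteroclinic cycles \cite{GH}, and a similar effect makes gradient descent exponentially slow \cite{Du}. A rare recessive allele needs a time inversely proportional to its frequency to invade \cite{Hal}; see also \cite{RSS} for slow motion near weak Nash equilibria. For potential games, Anagnostides et al.\ \cite{APPS} proved that multiplicative weights can need $2^{\Omega(N\log N)}$ steps to \emph{reach} an approximate equilibrium of an $N\times N$ game. They also proved a doubly exponential bound for fictitious play with many players. Theorem \ref{thm:games} concerns a different quantity, the time after which the iterates \emph{remain} approximate equilibria, and shows that it is not elementary.

Shifting the diagonal by one half to remove degeneracies is a device of Bomze \cite{Bom}, introduced for the maximum clique problem. Theorem \ref{thm:algo} uses adaptive Taylor integration in the spirit of \cite{PG}.

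\subsection{Organization}

Section \ref{sec:time} states the upper and lower bounds. Section \ref{sec:appl} applies them to noisy images and discusses numerical integration and potential games. Section \ref{sec:concl} lists open questions. The three longer proofs are given in Appendix \ref{sec:proofs}.

\subsection{Basic Notation}

We set $\tow_0(x)=x$, $\tow_{L+1}(x)=\exp(\tow_L(x))$, $\tow(L)=\tow_L(1)$ and $\log^*t=\min\{L\colon\tow(L)\ge t\}$. For vectors and $m\times n$ matrices, $\|\cdot\|_1$ and $\|\cdot\|_\infty$ are the entrywise norms. For linear maps, $\|\cdot\|_2$ and $\|\cdot\|_\infty$ are operator norms. Unless stated otherwise, $c$ and $C$ denote positive constants that depend only on $n$ and on the parameters $K,\phi$ introduced below. In particular, they do not depend on $m$ or $h$.

The \emph{impurity} of a probability vector $p$ is $g(p)=\tr R_p=\sum_{j\ne l}p_jp_l$. Row $j$ of $R_p$ has absolute sum $2p_j(1-p_j)$. Hence
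\begin{equation}\label{eq:g1}
1-\max_jp_j\le g(p),\qquad \|R_p\|_2\le\|R_p\|_\infty\le\min\{\tfrac12,\,2g(p)\}.
\end{equation}
Replacing $x$ by $x+v$ changes each entry of $\sigma(x)$ by a factor of at most $e^{2\|v\|_\infty}$. So, for $\|v\|_\infty\le1$,
\begin{equation}\label{eq:g2}
g(\sigma(x+v))\le e^4g(\sigma(x)),\qquad \|\sigma(x+v)-\sigma(x)\|_\infty\le2e^4g(\sigma(x))\,\|v\|_\infty .
\end{equation}

\section{Convergence Time of the Assignment Flow}\label{sec:time}

\subsection{Representation and Assumptions}

Put $\ul t=h\lfloor t/h\rfloor$ if $h>0$ and $\ul t=t$ if $h=0$. We call $t$ a \emph{grid time} if $t=\ul t$. Both \eqref{eq:flow} and \eqref{eq:euler} are solved by
\begin{equation}\label{eq:U}
U(t)=-D+\int_0^tS(u)\,du,\qquad X=\Omega U,\qquad S(t)=\sigma\big(X(\ul t)\big).
\end{equation}
The \emph{lead} of label $j$ over label $l$ at vertex $i$ is $Y_i^{jl}=X_{ij}-X_{il}$. Its right derivative is
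\begin{equation}\label{eq:lead}
\dot Y_i^{jl}=\sum_k\omega_{ik}(S_{kj}-S_{kl})\in[-1,1].
\end{equation}
We abbreviate $g_i(t)=g(S_i(t))$ and $A_P(t)=\int_0^t\sum_{i\in P}g_i(u)\,du$ for $P\subseteq I$.

We use the following \textbf{assumptions} on the weights, the step size and the data.
\begin{enumerate}
\item[(W)] $\Omega=\Diag(w)^{-1}\wh\Omega$, where $\wh\Omega=(\wh\omega_{ik})$ is symmetric, has nonnegative integer entries and a positive diagonal, and has row sums $w_i\le K$.
\item[(H)] $0\le h\le1$ and $h\sum_k\omega_{ik}^2\le\omega_{ii}$ for all $i$.
\item[(D)] $D$ is random, has a density bounded by $\phi^{mn}$, and satisfies $\EE\|D\|_1\le\phi mn$, where $\phi\ge1$.
\end{enumerate}
Uniform weights on any graph of degree less than $K$ satisfy (W), and they satisfy (H) for all $h\le1$. For $\kappa\in\{1,\frac12\}$, the matrix $\Omega_\kappa$ satisfies (W) with $K=17$, and (H) for $h\le\kappa$. Assumption (D) covers arbitrary bounded data with independent Gaussian or uniform noise.

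\subsection{Margins and Locked Sets}

Assume (W). The \emph{margins} of a labeling $\ell\in J^I$ are the integers
\[
\mu_{ij}(\ell)=\sum_{k\colon\ell_k=\ell_i}\wh\omega_{ik}-\sum_{k\colon\ell_k=j}\wh\omega_{ik},\qquad i\in I,\quad j\ne\ell_i .
\]
We call $\ell$ \emph{stable} if all margins are positive. This is the criterion for exponential stability in \cite{ZZS}. A zero margin is a \emph{tie}. The weights are \emph{tie-free} if no labeling has a tie. By \eqref{eq:lead},
\begin{equation}\label{eq:margin}
\Big|\dot Y_i^{\ell_ij}-\frac{\mu_{ij}(\ell)}{w_i}\Big|\le2\max_{k\in\mathcal N_i}(1-S_{k\ell_k}).
\end{equation}

\begin{remark}[removing ties]\label{rem:ties}
Replace $\wh\Omega$ by $2\wh\Omega$ minus the identity matrix. Each margin $\mu$ becomes $2\mu-1$. The new weights are therefore tie-free and have the same stable labelings, although the basins of attraction may change. This operation turns $\Omega_1$ into $\Omega_{1/2}$.
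\end{remark}

The next definition is a local version of the basins of attraction in \cite{ZZS}.

\begin{definition}
Let $\Lambda_0=\log(4Kn)$. Vertex $i$ \emph{holds} the label $j$ at time $t$ if $Y_i^{jl}(\ul t)\ge\Lambda_0$ for all $l\ne j$. In that case $1-S_{ij}(t)<1/(4K)$. A labeling of a set $Z\subseteq I$ is \emph{self-supporting} if all margins at vertices of $Z$ are positive, whatever the labels outside $Z$. The set $Z$ is \emph{locked} at time $t$ if its vertices hold a self-supporting labeling.
\end{definition}

\begin{lemma}[locked sets]\label{lem:lock}
If $Z$ is locked at time $t$ with labels $\ell_i$, then it stays locked, and
\[
1-S_{i\ell_i}(u)\le\tfrac1{4K}\,e^{-(\ul u-\ul t)/(2K)},\qquad i\in Z,\quad u\ge t .
\]
\end{lemma}
\begin{proof}
The right-hand side of \eqref{eq:lead} is affine in the rows of $S$ outside $Z$, so it is minimized when these rows are unit vectors. As long as $Z$ is locked, \eqref{eq:margin} therefore gives $\dot Y_i^{\ell_ij}\ge\frac1K-\frac2{4K}=\frac1{2K}$ for $i\in Z$ and $j\neq\ell_i$. Both claims follow.
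\end{proof}

A union of locked sets is locked. For sets that are locked at time $0$, we will use the error term
\begin{equation}\label{eq:eps}
\epsilon(u)=\tfrac1{4K}\,e^{-\ul u/(2K)},\qquad \int_{\ul t}^\infty\epsilon(u)\,du\le e^{-\ul t/(2K)} .
\end{equation}

\subsection{Volume Expansion and the Termination Criterion}

Fix a grid time $t_1$. For $\nu=(Q,\ell)$ with $Q\subseteq I$ and $\ell\in J^I$, define the \emph{clamped trajectory} $U^\nu,S^\nu$ by \eqref{eq:U}, except that $S_i^\nu(u)$ is the unit vector $e_{\ell_i}$ whenever $i\notin Q$ and $u\ge t_1$. Put $A^\nu(t)=\int_0^t\sum_ig(S_i^\nu(u))\,du$. For $Q=I$ this is the original trajectory.

\begin{lemma}[impurity bound]\label{lem:volume}
Let $\Omega$ be row-stochastic with $\omega_{ii}\ge1/K$, and assume (H) and (D). Fix $t\geq0$ and a matrix $V^\nu\in\R^{m\times n}$ for each $\nu$. Then, for every measurable choice $\nu=\nu(D)$,
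\begin{equation}\label{eq:volume}
\frac{\EE A^\nu(t)}{2Kmn}\le\log(4n\phi)+2\log\Big(1+\frac{\EE\|U^\nu(t)-V^\nu\|_1}{mn}\Big).
\end{equation}
In particular,
\begin{equation}\label{eq:EA}
\EE A_I(t)\le Cm\log t,\qquad t\ge2 .
\end{equation}
\end{lemma}
\begin{proof}
First let $\nu$ be fixed. We claim that $D\mapsto U^\nu(t)$ is injective and that its Jacobian determinant has modulus at least $\exp(A^\nu(t)/(2K))$.

The Jacobian $B$ of $S^\nu$ as a function of $U^\nu$ has the blocks $\omega_{ik}R_{S_i^\nu}$. This includes the clamped rows, where $R_{S_i^\nu}=0$. Thus $\tr B=\sum_i\omega_{ii}g(S_i^\nu)$, and for $h=0$ the claim follows from Liouville's formula.

For $h>0$, consider a step of length $h'\le h$. It is injective because $\|B\|_\infty\le\frac12$ everywhere. We have $\log|1+z|\ge\operatorname{Re}z-|z|^2$ for $|z|\le\frac12$. The squared moduli of the eigenvalues of $B$ sum to at most $\tr(B^\top B)$. By \eqref{eq:g1} and (H),
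\[
\log|\det(\mathrm{Id}+h'B)|\ge h'\sum_ig(S_i^\nu)\Big(\omega_{ii}-\frac{h'}2\sum_k\omega_{ik}^2\Big)\ge\frac{h'}{2K}\sum_ig(S_i^\nu).
\]
Summing over the steps proves the claim.

Let $q(V)=\prod_{i,j}\frac12(1+|V_{ij}|)^{-2}$, which is a probability density on $\R^{m\times n}$. A change of variables gives
\[
\EE\big[e^{A^\nu(t)/(2K)}\,q(U^\nu(t)-V^\nu)\big]\le\phi^{mn}
\]
for each fixed $\nu$. There are $(2n)^m$ values of $\nu$. So for $\nu=\nu(D)$ the same expectation is at most $(2n\phi)^{mn}$. Take logarithms and apply Jensen's inequality, first to this expectation and then to the concave function $\log(1+x)$. This yields \eqref{eq:volume}. For \eqref{eq:EA}, take $Q=I$ and $V^\nu=0$, and use $\|U(t)\|_1\le\|D\|_1+mt$.
\end{proof}

The termination criterion of \cite{APSS} stops at the first time $T_\delta$ at which the normalized entropy $H(S)=-\frac1{m\log n}\sum_{i,j}S_{ij}\log S_{ij}$ falls below $\delta$.

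\begin{theorem}[termination is independent of the graph size]\label{thm:entropy}
Let $\Omega$ be row-stochastic with $\omega_{ii}\ge1/K$, not necessarily symmetric, and assume (H) and (D). Then
\[
\PP(T_\delta>t)\le C\,\frac{\log(1/\delta)}{\delta}\cdot\frac{\log t}{t},\qquad 0<\delta\le\tfrac12,\quad t\ge2 .
\]
\end{theorem}
\begin{proof}
A probability vector with largest entry $1-x$ has entropy at most $x\log(en/x)$. This function is increasing and concave on $[0,1]$. By \eqref{eq:g1}, $H(S)\log n\le\bar g\log(en/\bar g)$, where $\bar g=\frac1m\sum_ig_i$. Hence $T_\delta>t$ implies $A_I(t)\ge c\,mt\,\delta/\log(1/\delta)$. Apply \eqref{eq:EA} and Markov's inequality.
\end{proof}

\subsection{Upper Bounds}

Let $Z_0$ be the largest set that is locked at time $0$. It may be empty. We call the connected components of $I\setminus Z_0$ \emph{clusters}. The next theorem bounds the time a cluster needs in terms of its own size.

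\begin{theorem}[upper bounds]\label{thm:upper}
Assume (W), (H) and (D). There is $T_0=T_0(K,n,\phi)$ such that the following holds for all $T\ge T_0$.
\begin{enumerate}[(a)]
\item The expected number of clusters $P$ for which $Z_0\cup P$ is not locked at time $\tow_{3K|P|}(T)$ is at most $CmT^{-1/4}$.
\item If the weights are tie-free, the same holds at time $(64K)^{K|P|}\,T$.
\end{enumerate}
\end{theorem}
\begin{proof}
See Appendix \ref{sec:proof-upper}.
\end{proof}

\begin{corollary}[convergence time]\label{cor:upper}
With probability at least $1-CmT^{-1/4}$, the whole graph is locked at time $\tow_{3Km}(T)$. In particular, $\tau\le\tow_{3Km}(T)$. For tie-free weights, this time can be replaced by $(64K)^{Km}T$.
\end{corollary}

\subsection{Lower Bounds}

Let $a,b,c$ be three distinct labels and let $L\ge1$. Consider a rectangle of $10\times(4L+9)$ pixels $(x,y)$, with columns $|x|\le2L+4$ and rows $y\in\{\pm1,\dots,\pm5\}$. Rows $1$ and $-1$ are adjacent. The \emph{bar} consists of the pixels with $|x|\le2L$ and $|y|=1$. The \emph{bar pattern} $\ell$ assigns $a$ to the bar, $b$ to all other pixels with $y>0$, and $c$ to all other pixels with $y<0$. See Figure \ref{fig:bar}.

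\begin{figure}[ht]
\centering
{\ttfamily\small\renewcommand{\arraystretch}{0.85}
\begin{tabular}{c}
b b b b b b b b b b b b b\\
b b B B B B B B B B B b b\\
b B B B B B B B B B B B b\\
b B B B B B B B B B B B b\\
b b B B a a a a a B B b b\\
c c C C a a a a a C C c c\\
c C C C C C C C C C C C c\\
c C C C C C C C C C C C c\\
c c C C C C C C C C C c c\\
c c c c c c c c c c c c c
\end{tabular}}
\caption{\textbf{The bar pattern for $L=1$.} Capital letters mark two self-supporting walls, which shield the bar from the rest of the image. The bar erodes from both ends.}\label{fig:bar}
\end{figure}

\begin{theorem}[lower bounds]\label{thm:lower}
Let $n\ge3$, $\Omega=\Omega_\kappa$ with $\kappa\in\{1,\frac12\}$, $0\le h\le1$ and $\lambda\ge120\log n$. Suppose that the grid contains such a rectangle, on which
\begin{equation}\label{eq:bardata}
\big|D_{ij}-\lambda\,\mathbf 1[j\ne\ell_i]\big|\le1\qquad\text{for all }j\in J.
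\end{equation}
The data outside the rectangle are arbitrary. Then the pixel $i=(0,1)$ satisfies $S_i(t)\to e_b$ as $t\to\infty$, but $S_{ia}(t)>\frac12$ for all
\[
t\le\tow(L)\quad\text{if }\kappa=1,\qquad\qquad t\le(10/9)^L\quad\text{if }\kappa=\tfrac12 .
\]
\end{theorem}
\begin{proof}
See Appendix \ref{sec:proof-lower}.
\end{proof}

Take the rectangle as the whole image, so that $m=40L+90$, and draw $D$ uniformly from the box \eqref{eq:bardata}. Together with Corollary \ref{cor:upper}, this gives $\log^*\tau=\Theta(m)$ for $\Omega_1$ and $\log\tau=\Theta(m)$ for $\Omega_{1/2}$, for all $h\le\kappa$ and with probability tending to one.

\begin{remark}[consequences for $W$]
All bounds carry over to the labeling obtained by rounding $W(t)$. If $i$ lies in a locked set at time $t$, then $S_{i\ell_i}-S_{ij}\ge\frac12$ from then on, so the largest entry of $W_i$ is the final one after time $3t$. In Theorem \ref{thm:lower}, the largest entry of $W_i$ is $W_{ia}$ throughout the stated interval, whereas $W_i\to e_b$.
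\end{remark}

\section{Noisy Images, Numerical Integration and Discussion}\label{sec:appl}

\subsection{Noisy Images}

Distances between pixels refer to the maximum norm. We call a labeling $\ell^0$ of the grid \emph{$r$-robust} if every pixel $i$ belongs to a set, contained in the ball of radius $r$ around $i$, on which $\ell^0$ is self-supporting. A constant label on a $4\times4$ square without its corners is self-supporting, and corners lying on the image boundary may be added. Hence constant labelings, and stripes of width at least four, are $3$-robust.

Put $\chi_1(t)=\log^*t$ and $\chi_{1/2}(t)=\log t$. Let $\rho(t)=\frac1m\sum_i\PP(\tau_i>t)$ be the expected fraction of pixels that are unsettled at time $t$.

\begin{theorem}[convergence rates for noisy images]\label{thm:noisy}
Consider an $N\times N$ grid, with $m=N^2$, $n\ge3$, $\Omega=\Omega_\kappa$, $\kappa\in\{1,\frac12\}$ and $0\le h\le\kappa$. Let $D=D^0+\xi$, where $\|D^0\|_\infty\le\lambda_0$ and the $\xi_{ij}$ are independent centered Gaussians of variance $v>0$. The constants below depend only on $n,\lambda_0,v$ and $r$.
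\begin{enumerate}[(a)]
\item For every $D^0$, we have $\rho(t)\ge e^{-C\chi_\kappa(t)}$ whenever $t\ge3$ and $N\ge C\chi_\kappa(t)$. Moreover, $\chi_\kappa(\tau)\ge c\log m$ with probability tending to one as $m\to\infty$.
\item Let $D^0_{ij}=\lambda_0\mathbf 1[j\ne\ell_i^0]$, where $\ell^0$ is $r$-robust and $\lambda_0$ is sufficiently large in terms of $n,v,r$. Then $\rho(t)\le Ce^{-c\chi_\kappa(t)}$ for all $N$ and all $t\ge3$. Moreover, $\chi_\kappa(\tau)\le C\log m$ with probability tending to one.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) Fix $\lambda=120\log n$. Condition \eqref{eq:bardata} concerns at most $130nL$ independent entries. So a given rectangle satisfies it with probability at least $p^L$, for a constant $p\in(0,1)$.

Given $t$, choose $L\le C\chi_\kappa(t)$ such that the time in Theorem \ref{thm:lower} exceeds $t$. If $N\ge CL$, at least half of the pixels occupy the position $(0,1)$ of some rectangle. Hence $\rho(t)\ge p^L/2$.

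For the second claim, take $L=\lfloor\log m/(2\log(1/p))\rfloor$. The grid contains at least $cm/L$ disjoint rectangles. The probability that none of them satisfies \eqref{eq:bardata} is at most $\exp(-c\sqrt m/L)$.

(b) Call pixel $i$ bad if $|\xi_{kj}|>\lambda_0/(4K)$ for some $j$ and some $k$ within distance $r+1$ of $i$. Suppose $i$ is not bad. Then the initial leads on its self-supporting set are at least $\lambda_0/K-\lambda_0/(2K)\ge\Lambda_0$, so $i\in Z_0$.

A pixel is bad with probability at most $q$, where $q\to0$ as $\lambda_0\to\infty$. These events are independent for pixels at mutual distance greater than $2r+2$. A given pixel lies in at most $64^s$ connected sets of size $s$, as one sees by traversing a spanning tree. Each such set contains at least $s/(4r+5)^2$ pixels at mutual distance greater than $2r+2$. So, for large $\lambda_0$, a given pixel lies in a cluster of size at least $s$ with probability at most
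\[
64^s\,q^{s/(4r+5)^2}\le e^{-s}.
\]

Apply Theorem \ref{thm:upper} with $T=T_0e^{8s}$. Let $t_s=\tow_{3Ks}(T)$ if $\kappa=1$, and $t_s=(64K)^{Ks}T$ if $\kappa=\frac12$. Then
\[
\rho(t_s)\le e^{-s}+CsT^{-1/4}\le Ce^{-s},\qquad \chi_\kappa(t_s)\le Cs .
\]
Since $\rho$ is nonincreasing, the first claim follows. The second follows from $\PP(\tau>t)\le m\rho(t)$.
\end{proof}

\begin{remark}[termination versus convergence]
By Theorem \ref{thm:entropy} and the proof of (a), the labeling returned by the entropy criterion differs from the limit with probability tending to one as the image grows. The a posteriori test of \cite{ZZS}, which checks membership in a basin of attraction, remains correct. With uniform weights, however, it is typically not passed before time $\tow(c\log m)$. In the setting of (b) with $\Omega_{1/2}$, all but an expected fraction $\delta$ of the labels are final after time $\delta^{-O(1)}$, for every image size. The constants in (a) are poor, because the proof waits for the noise to create a bar. If the image itself contains one, Theorem \ref{thm:lower} applies directly.
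\end{remark}

\subsection{Computing the Limit in Polynomial Time}

Even for tie-free weights, a fixed step size can require exponentially many steps. Adaptive steps avoid this without changing the result.

\begin{theorem}[smoothed complexity]\label{thm:algo}
Fix $K,n,\phi$. Assume (W) with tie-free weights, and (D). There is an algorithm that, given $\wh\Omega$, $\delta\in(0,\frac12)$ and access to the binary digits of $D$, performs $(m/\delta)^{O(1)}$ bit operations and returns the limit labeling of the continuous-time flow \eqref{eq:flow} with probability at least $1-\delta$.
\end{theorem}
\begin{proof}
See Appendix \ref{sec:proof-algo}.
\end{proof}

\subsection{Multiplicative Weights in Potential Games}

A cascade of ties does not need a spatial structure. Let two players each choose a level in $\{1,\dots,N\}$, where $N\ge3$ and level $1$ is available in $240N$ identical copies. For levels $j$ and $k$, both receive the payoff
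\[
M_{jk}=\min\{j,k\}-\max\{|j-k|-1,\,0\}\in[-N,N].
\]
Multiplicative weights replaces the mixed strategy $p$ of a player by $\exp_p(hMq)$, where $q$ is the strategy of the other player. As before, time advances by $h$ in each step, and $h=0$ stands for the replicator equation.

\begin{theorem}[no elementary last-iterate rate]\label{thm:games}
Let $0\le h\le1/N$, and let both players start from the uniform distribution on their actions. Then play converges to the optimal strict equilibrium $(N,N)$. Yet at some time later than $\tow(N-1)$, each player can gain at least $1/48$ by deviating.
\end{theorem}
\begin{proof}
By symmetry, both players use the same strategy. Let $p_j$ be the total probability of level $j$, and let $p_{<j}$ and $p_{>j}$ be the corresponding sums. Put $y_j=\log(p_{j+1}/p_j)$, interpolated linearly between grid times. Then
\begin{equation}\label{eq:game}
\dot y_j=\sum_k(M_{j+1,k}-M_{jk})\,p_k=-p_{<j}+p_{j+1}+2p_{>j+1}.
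\end{equation}

\emph{Convergence.} Let $j<N$, and suppose that $p_{<j}$ is integrable in time, which is trivial for $j=1$. Then $y_j$ is bounded below. So $p_{>j}\ge\gamma(1-p_{<j})$ for some $\gamma>0$, and $y_j$ grows linearly by \eqref{eq:game}. Hence $p_j$ is integrable and tends to zero. By induction, $p_N\to1$.

\emph{Delay.} Suppose that, at some grid time, $p_{>j}/p_j\le\eta\le1/240$ and $y_l\le0$ for all $l>j$. This holds at time $0$ with $j=1$ and $\eta=1/240$. As long as $y_j$ has grown by at most $1$ and no $y_l$ with $l>j$ has grown, we have $p_{>j}\le3\eta$. Then $\dot y_j\le6\eta$, and $\dot y_l\le-\frac12$ for $l>j$. This situation therefore lasts for a time of at least $1/(6\eta)$.

The last grid time in that interval comes at least $1/(7\eta)$ after its start. At that time $y_l\le-1/(14\eta)$ for all $l>j$. So the hypothesis holds for $j+1$ with $\eta'=2e^{-1/(14\eta)}$. The quantity $z=1/(28\eta)\ge8$ satisfies $z'=e^{2z}/56\ge e^z$. Hence stage $j$ lasts longer than $\tow(j)$, and $p_N\le1/80$ up to time $\tow(N-1)$.

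\emph{Gain.} Consider the first grid time at which $p_N\ge\frac34$. One step multiplies $p_N/(1-p_N)$ by at most $e^{2Nh}\le e^2$, so $1-p_N\ge1/24$ at this time. By \eqref{eq:game}, $\dot y_j\ge\frac12$ for all $j$. Thus level $N$ earns at least $\frac12$ more than every other level, and switching to it gains at least $1/48$.
\end{proof}

After dividing the payoffs by $N$, they lie in $[-1,1]$, and the theorem covers every constant step size up to $1$. So no elementary function of $1/\varepsilon$ and the number of actions bounds the time after which the iterates remain $\varepsilon$-equilibria.

\section{Conclusion}\label{sec:concl}

The assignment flow becomes nearly integral after a time that does not depend on the size of the graph. The time it needs to reach its limit is governed by ties. For uniform weights it can be a tower of exponentials, whose height we determined up to a constant factor, both in the worst case and for weakly noisy images. A small change of the diagonal removes all ties and preserves the stable labelings. It gives a polynomial rate for weakly noisy images, uniformly in their size, and a smoothed polynomial-time algorithm for all data.

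Three questions remain open. The first is whether Theorem \ref{thm:noisy}(b) holds for strong noise, where the clusters may percolate. The second is whether towers occur for every neighborhood size. The third is whether, for weights with ties, the limit can be computed efficiently by a method other than integration.

\appendix
\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:upper}}\label{sec:proof-upper}

The proof uses two lemmata. The first implies that a cluster changes its labeling on only a few dyadic time scales. The second bounds how long it can rest at a tie. Throughout, $T\ge T_0$, and $T_0$ is so large that all inequalities asserted for large times hold beyond $T_0$.

Let $\ell_k$, $k\in Z_0$, be the locked labels. All neighbors of a cluster $P$ lie in $P\cup Z_0$. So a labeling of $P$ determines the margins at the vertices of $P$. Define
\[
f_P(S)=\frac12\sum_{i,k\in P}\wh\omega_{ik}\la S_i,S_k\ra+\sum_{i\in P,\;k\in Z_0}\wh\omega_{ik}S_{i\ell_k}\ \in\ [0,K|P|].
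\]
The partial derivatives of $f_P$ lie in $[0,K]$. Its values at any two labelings of $P$ differ by an integer.

\begin{lemma}[energy and displacement]\label{lem:energy}
There is a constant $C_1$ such that, for all grid times $t\le t'$, the number
\[
E=f_P(S(t'))-f_P(S(t))+C_1|P|\,e^{-t/(2K)}
\]
is nonnegative, and $\|S_i(u)-S_i(t)\|_2^2\le CA_P(t')\,E$ for all $i\in P$ and $u\in[t,t']$.
\end{lemma}
\begin{proof}
Let $h>0$, and consider the step that starts at the grid time $u$. Put $v_i=(\Omega S(u))_i$. The increment of $S_i$ is $\delta_i=h\bar R_iv_i$, where $\bar R_i$ is the mean of $R_{\sigma(X_i(u)+\theta v_i)}$ over $\theta\in[0,h]$. The matrix $\bar R_i$ is positive semidefinite. By \eqref{eq:g1} and \eqref{eq:g2}, its norm is at most $\min\{\frac12,Cg_i\}$. With $d_i=\la v_i,\bar R_iv_i\ra\geq0$ we get
\begin{equation}\label{eq:step}
\la\delta_i,v_i\ra=hd_i,\qquad \|\delta_i\|_2^2\le h^2\min\{\tfrac12,Cg_i\}\,d_i,\qquad \|\delta_i\|_1\le Ch .
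\end{equation}
By Lemma \ref{lem:lock}, each entry of the gradient of $f_P$ with respect to $S_i$ differs from the corresponding entry of $w_iv_i$ by at most $K\epsilon(u)$. Also,
\[
\frac12\sum_{i,k\in P}\wh\omega_{ik}\la\delta_i,\delta_k\ra\ge-\frac12\sum_{i\in P}w_i\|\delta_i\|_2^2 .
\]
So the step increases $f_P$ by at least $\frac34h\sum_{i\in P}d_i-Ch|P|\epsilon(u)$. Sum over the steps in $[t,t']$ and use \eqref{eq:eps}. This gives $E\ge\frac34\sum_{\text{steps}}\sum_{i\in P}hd_i$. The displacement bound follows from \eqref{eq:step} and the Cauchy--Schwarz inequality.

For $h=0$, the same computation applies with $\dot S_i=R_{S_i}v_i$ in place of $\delta_i/h$, and without the quadratic term.
\end{proof}

Call a cluster $P$ \emph{regular} if $\|X_i(0)\|_\infty\le T$ for all $i\in P$, and $A_P(2^\alpha)\le T^{1/4}\alpha^3$ for all integers $\alpha\ge1$. The clusters are disjoint, and $\|\Omega D\|_1\le K\|D\|_1$. By \eqref{eq:EA}, the expected number of irregular clusters is at most
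\begin{equation}\label{eq:irregular}
\frac{K\,\EE\|D\|_1}{T}+\sum_{\alpha\ge1}\frac{\EE A_I(2^\alpha)}{T^{1/4}\alpha^3}\le CmT^{-1/4}.
\end{equation}
In a regular cluster, all leads at a time $t\ge T$ are at most $2T+t\le3t$. We say that a regular cluster $P$ \emph{stalls at $t$} if, throughout $[t,e^{10t}]$, it holds a fixed labeling that has a tie at some vertex of $P$.

\begin{lemma}[duration of ties]\label{lem:stall}
For $t\ge T$, the expected number of clusters that stall at $t$ is at most $Cm(\log t)/t$.
\end{lemma}
\begin{proof}
Put $t'=e^{10t}$, and let $t_1$ be the last grid time not exceeding $t^4$.

\emph{Step 1: a tie accumulates impurity.} Let $P$ stall at $t$, with labeling $\ell$ and tie $\mu_{ij}(\ell)=0$. Put $B=A_P(t')-A_P(t)$. By \eqref{eq:margin} and \eqref{eq:g1},
\[
|\dot Y_i^{\ell_ij}|\le2\sum_{k\in P}g_k+2\epsilon\qquad\text{on }[t,t'].
\]
Hence $Y_i^{\ell_ij}(\ul u)\le3t+2B+3$ for $u\in[t,t']$. Since $S_{i\ell_i}\ge\frac34$, it follows that
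\[
g_i\ge2S_{i\ell_i}S_{ij}\ge e^{-3t-2B-3}\qquad\text{on }[t,t'].
\]
Integration gives $e^{3B}\ge Be^{2B}\ge(t'-t)e^{-3t-3}\ge e^{6t}$, so $B\ge2t$. Regularity gives $A_P(t_1)\le Ct^{1/4}\log^3t\le t$. Therefore
\begin{equation}\label{eq:accum}
A_P(t')-A_P(t_1)\ge t .
\end{equation}

\emph{Step 2: clamping all other vertices has little effect.} Let $Q$ be the union of the clusters that stall at $t$, and let $N_t$ be their number. Let $\ell\in J^I$ consist of the labels held on $Q$, the locked labels on $Z_0$, and the label $1$ elsewhere. This defines a measurable choice $\nu=(Q,\ell)$. We compare $U$ with the trajectory $U^\nu$ clamped from time $t_1$ on.

By \eqref{eq:eps}, $\|U_k^\nu-U_k\|_\infty\le e^{-t_1/(2K)}$ at all times for $k\in Z_0$. For a stalling cluster $P$, put
\[
\eta(u)=e^{-t_1/(2K)}+\max_{u'\le u}\,\max_{i\in P}\|U_i^\nu(u')-U_i(u')\|_\infty .
\]
Then $\|(\Omega U^\nu)_i-X_i\|_\infty\le\eta$ for $i\in P$. As long as $\eta\le1$, \eqref{eq:g2} gives
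\[
\eta(u)\le e^{-t_1/(2K)}+C\int_{t_1}^u\eta(u')\sum_{i\in P}g_i(u')\,du' .
\]
Regularity gives $A_P(t')\le Ct^{13/4}$. By Gronwall's inequality,
\[
\eta(t')\le\exp\Big(-\frac{t_1}{2K}+Ct^{13/4}\Big)\le\frac1{10}.
\]
So, for $i\in Q$, the entries of $S_i^\nu$ and $S_i$ agree up to a factor $e^{1/5}$ on $[t_1,t']$. In particular, $S^\nu_{i\ell_i}>\frac12$ and $g(S_i^\nu)\ge g_i/2$ there. By \eqref{eq:accum},
\begin{equation}\label{eq:Nt}
A^\nu(t')\ge N_t\,t/2 .
\end{equation}

\emph{Step 3: the clamped trajectory is predictable.} Let $V^\nu$ have the rows $(t'-t_1)e_{\ell_i}$. On $[t_1,t']$ we have $\|S_i^\nu-e_{\ell_i}\|_1\le2g(S_i^\nu)$ for all $i\in I$. Hence
\[
\|U^\nu(t')-V^\nu\|_1\le\|D\|_1+mt_1+2A^\nu(t').
\]
The number $\beta=\EE A^\nu(t')/(mn)$ is finite. Lemma \ref{lem:volume} gives
\[
\beta\le C+C\log(1+\phi+t^4+2\beta),
\]
and thus $\beta\le C\log t$. Together with \eqref{eq:Nt}, this proves the lemma.
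\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Discard all clusters that are irregular or that stall at some power of two $t\ge T$. By \eqref{eq:irregular} and Lemma \ref{lem:stall}, their expected number is at most $CmT^{-1/4}$. Let $P$ be any other cluster and $s=|P|$. Let $u_0$ be the least power of two with $u_0\ge\max\{T,s\}$.

For every integer $\alpha$ with $2^\alpha\ge u_0$, regularity gives $A_P(2^\alpha)\le\alpha^32^{\alpha/4}$. So there is a grid time $r_\alpha\in[2^{\alpha-1},2^\alpha]$ with
\[
\sum_{i\in P}g_i(r_\alpha)\le4\gamma_\alpha,\qquad\text{where }\gamma_\alpha=\alpha^32^{-3\alpha/4}.
\]
Let $\ell^\alpha$ be the labeling of $P$ obtained by rounding $S(r_\alpha)$. Then $|f_P(S(r_\alpha))-f_P(\ell^\alpha)|\le C\gamma_\alpha$. Moreover, $se^{-r_\alpha/(2K)}\le\gamma_\alpha$, because $s\le2^\alpha$. Lemma \ref{lem:energy} yields
\[
f_P(\ell^{\alpha+1})-f_P(\ell^\alpha)\ge-C\gamma_\alpha>-1 .
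\]
These differences are integers, so they are nonnegative. At most $Ks$ of them are nonzero.

Call $\alpha$ \emph{quiet} if the difference is zero. For quiet $\alpha$, Lemma \ref{lem:energy} applies on $[r_\alpha,r_{\alpha+1}]$ with $E\le C\gamma_\alpha$, and gives
\[
\|S_i(u)-S_i(r_\alpha)\|_2^2\le C\alpha^62^{-\alpha/2},\qquad i\in P,\quad u\in[r_\alpha,r_{\alpha+1}].
\]
Since $T_0$ is large, $P$ holds the labeling $\ell^\alpha=\ell^{\alpha+1}$ throughout this interval.

Put $\psi(t)=e^{10t}$ in case (a) and $\psi(t)=8Kt$ in case (b). Let $u_{l+1}$ be the least power of two greater than $2\psi(u_l)$. The $Ks+1$ intervals $[u_l,2\psi(u_l)]$, $0\le l\le Ks$, are disjoint. So for one of them, with left endpoint $t$ say, every $\alpha$ with $2^\alpha\in[t,2\psi(t)]$ is quiet. Then $P$ holds a single labeling throughout $[t,\psi(t)]$. We examine its margins at the vertices of $P$.
\begin{itemize}
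\item No margin is negative. Otherwise, by \eqref{eq:margin}, a lead would decrease at a rate of at least $1/(2K)$ from a value of at most $3t$. It would be less than $-1$ at time $8Kt\le\psi(t)$.
\item No margin is zero. In case (a) this holds because $P$ does not stall at $t$. In case (b) it holds by assumption.
\end{itemize}
Hence $Z_0\cup P$ is locked at time $t\le u_{Ks}$.

Finally, $u_0\le2^sT\le\tow_s(T)$ and $u_{l+1}\le4\psi(u_l)$. In case (a) we have $4\psi(u)\le\tow_2(u)$, so $u_{Ks}\le\tow_{3Ks}(T)$. In case (b) we get $u_{Ks}\le(32K)^{Ks}2^sT\le(64K)^{Ks}T$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lower}}\label{sec:proof-lower}

\begin{proof}
We take $K=17$ and write $w=8+\kappa$. Then $w\dot Y_i^{jl}$ is the sum of $S_{kj}-S_{kl}$ over the eight pixels adjacent to $i$, plus $\kappa(S_{ij}-S_{il})$. The hypotheses are invariant under reflecting $y$ and exchanging $b$ with $c$. We state each estimate for the upper half. Its mirror image is proved and used at the same time. The letter $j$ denotes any label other than $a$ and $b$.

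\emph{Step 0: walls and initial leads.} The upper wall consists of the pixels with $|x|\le2L+3$ and $1\le y\le4$, without the four corners of this rectangle and without the bar. Every wall pixel is adjacent to at least four pixels of the same wall. So the label $b$ on the wall is self-supporting. By \eqref{eq:bardata}, its initial leads are at least
\[
\lambda\kappa/w-2\ge\lambda/17-2\ge\log(68n)=\Lambda_0 .
\]
Hence the walls are locked at time $0$, and $1-S_{kb}\le\epsilon$ on the upper wall.

Put $\Lambda_1=16\log n$, so that $\Lambda_1\le2\lambda/9-2$. Counting labels in the neighborhoods shows that $Y_i^{bj}(0)\ge\Lambda_1$ at all upper bar pixels, and that $Y_i^{ab}(0)\ge\Lambda_1$ at those with $|x|\le2L-1$.

\emph{Step 1: only $a$ and $b$ compete in the upper row.} Suppose that $S_{kb}\ge S_{kj}$ at all upper bar pixels $k$, and let $i$ be one of them. The three pixels above $i$ belong to the wall. Its two horizontal neighbors contribute nonnegative terms to $\dot Y_i^{bj}$. Hence
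\begin{equation}\label{eq:bj}
w\dot Y_i^{bj}\ge3-6\epsilon+\kappa(S_{ib}-S_{ij})-\sum_{k\text{ below }i}S_{kj}\ge\kappa(S_{ib}-S_{ij})-6\epsilon,
\end{equation}
where the sum runs over the three neighbors in row $-1$. By \eqref{eq:eps}, $Y_i^{bj}$ decreases by at most $1$ over any time interval. So the supposition persists, and \eqref{eq:bj} and $Y_i^{bj}\ge1$ hold at all times.

\emph{Step 2: the bar disappears.} We show by induction on $x$ that $1-S_{ib}$ decays exponentially at $i=(x,1)$. This holds for the wall pixel with $x=-2L-1$. Let $i=(x,1)$ be a bar pixel, and assume the claim and its mirror image for column $x-1$.

Consider $w\dot Y_i^{ba}$, up to integrable errors. The three pixels above $i$ and its left neighbor contribute $4$. The lower left neighbor contributes $0$. The other three neighbors contribute at least $-3$. So, for an integrable function $\zeta\ge0$,
\[
w\dot Y_i^{ba}\ge1+\kappa(S_{ib}-S_{ia})-\zeta\ge1-S_{ia}-\zeta .
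\]
Hence $Y_i^{ba}$ is bounded below. Then $1-S_{ia}$ is bounded away from zero, and so $Y_i^{ba}$ grows linearly. Eventually $S_{ib}$ is the largest entry of $S_i$, and then $S_{ib}-S_{ij}\ge(1-e^{-1})/n$. By \eqref{eq:bj}, each $Y_i^{bj}$ grows linearly too. This completes the induction. In particular, $S_{(0,1)}\to e_b$.

\emph{Step 3: the delay.} Let $1\le r\le2L-1$ and $\Lambda\ge\Lambda_1$. Consider the following condition on the upper bar pixels, together with its mirror image:
\begin{equation}\label{eq:stage}
Y_i^{ab}\ge\Lambda\quad\text{for }|x|\le r,\qquad\qquad Y_i^{bj}\ge\Lambda\quad\text{for }|x|\le r+1 .
\end{equation}
By Step 0, it holds at time $0$ with $r=2L-1$ and $\Lambda=\Lambda_1$. Suppose it holds at a grid time $t$, and put $\eta=ne^{-\Lambda/2}\le n^{-7}$.

Consider the period after $t$ during which $Y_i^{ab}\ge\Lambda/2$ for $|x|\le r$, and likewise in the lower row. In this period $1-S_{ia}\le\eta$ at all bar pixels with $|x|\le r$. By Step 1, $S_{kb}\le e^{1-\Lambda}\le\eta$ at the two pixels $k=(\pm(r+1),-1)$. Therefore
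\begin{align*}
w\dot Y_i^{ab}&\ge(3+\kappa)(1-2\eta)-4-\eta\ge-(1-\kappa+9\eta)&&\text{for }|x|=r,\\
w\dot Y_i^{ab}&\ge(5+\kappa)(1-2\eta)-3\ge1&&\text{for }|x|<r,\\
w\dot Y_i^{bj}&\ge3-6\epsilon-3\eta\ge1&&\text{for }|x|<r.
\end{align*}
Put $\Delta=\Lambda/(1-\kappa+9\eta)$. Within time $\Delta+1$, the leads $Y_i^{ab}$ with $|x|=r$ lose at most $(\Lambda+1)/8<\Lambda/2$. So the period covers $[t,t+\Delta+1]$. If $r\geq3$, then at the first grid time not before $t+\Delta$, condition \eqref{eq:stage} holds with $r-2$ and $\Lambda'=\Lambda+\Delta/9$.

If $\kappa=\frac12$, then $\Delta\ge\Lambda$ and $\Lambda'\ge\frac{10}9\Lambda$. If $\kappa=1$, we use $\Lambda\ge17$ and $e^{\Lambda/4}\ge n^4\ge27n$ to get
\[
\frac{\Lambda'}4\ge\frac\Delta{36}=\frac{\Lambda e^{\Lambda/2}}{324\,n}\ge e^{\Lambda/4}.
\]
There are $L$ stages, $r=2L-1,2L-3,\dots,1$. The last one has $\Delta\ge(10/9)^L$ if $\kappa=\frac12$, and $\Delta\ge\tow(L)$ if $\kappa=1$. The pixel $i=(0,1)$ satisfies $S_{ia}>\frac12$ during all stages.
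\end{proof}

\subsection{Proof of Theorem \ref{thm:algo}}\label{sec:proof-algo}

\begin{proof}
By Corollary \ref{cor:upper}, \eqref{eq:EA} and Markov's inequality, we can choose integers $t^*\le C^m\delta^{-4}$ and $M=(m/\delta)^{O(1)}$, with $M\ge m+\log t^*$, such that the following event has probability at least $1-\delta$:
\[
I\text{ is locked at time }t^*,\qquad A_I(t^*)\le M,\qquad \|D\|_1\le M .
\]
We work on this event. The algorithm stops if it exceeds its time budget. Since $\Lambda_0>2$, it suffices to compute $U(t^*)$ with an error of at most $\frac12$ in the maximum norm.

\emph{One step.} For real $U$, let $\Gamma(U)$ be the minimum over $i$ of the gap between the two largest entries of $(\Omega U)_i$. Put $\varrho=(1+\Gamma(U))/(20n)$. Let $p=\sigma((\Omega U)_i)$, with largest entry $p_1$ say. For complex $z$ with $\|z\|_\infty\le\varrho$, convexity of the exponential function gives
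\[
\sum_{l\ne1}p_l\,|e^{z_l-z_1}-1|\le ne^{-\Gamma}(e^{2\varrho}-1)\le\frac e{10}<\frac13 .
\]
Hence the vector field $\sigma(\Omega\,\cdot)$ is holomorphic, with entries bounded by $2$, on the polydisc of radius $\varrho$ around $U$. The solution starting at $U$ extends to complex times of modulus less than $\varrho/2$ and stays in this polydisc.

The algorithm advances by a step of length between $\varrho/8$ and $\varrho/4$, except that the last step may be shorter. It uses the Taylor polynomial of degree $d$. By Cauchy's estimate, the local error is at most $2^{-d}\varrho$.

The Taylor coefficients are obtained by the usual recursion from the polynomial system $\dot U=S$, $\dot S=R_S(\Omega S)$. The coefficient of order $l$ is a polynomial of degree $O(l)$ in the initial value of $S$, with Lipschitz constant at most $C^l$ near the product of simplices. So it suffices to evaluate $\sigma(\Omega U)$ to $O(d\log(2+\varrho))$ bits, to run the recursion in rational arithmetic, and to round the result to $O(d)$ binary places. This achieves a local error of $2^{1-d}\varrho$ at a cost polynomial in $m$, $d$ and $M$.

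\emph{Number of steps.} Write $\Gamma(t)$ for the value of $\Gamma$ along the exact trajectory. It is $1$-Lipschitz in $t$. As long as the global error is at most $\frac12$, every step but the last has length at least $c(1+\Gamma(t))$, for all $t$ in that step. So the number of steps is at most
\[
1+C\int_0^{t^*}\frac{dt}{1+\Gamma(t)} .
\]
If $\Gamma(t)\le\Lambda_0+1$, then $g_i(t)\ge c$ for some $i$. The set of such times therefore has measure at most $CM$.

Every other time lies in a component of $\{t\in[0,t^*]\colon\Gamma(t)>\Lambda_0\}$ on which $\Gamma$ exceeds $\Lambda_0+1$ somewhere. Unless such a component is all of $[0,t^*]$, it has an endpoint with $\Gamma=\Lambda_0$. It then contains an interval of length $1$ on which $\Gamma\le\Lambda_0+1$. So there are at most $CM$ of these components.

On each component, $I$ holds a fixed labeling $\ell$, and $\Gamma$ is the smallest of the leads $Y_i^{\ell_ij}$. The weights are tie-free, so by \eqref{eq:margin} each of these leads is monotone with speed at least $1/(2K)$. The component thus contributes at most
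\[
\sum_i\sum_{j\ne\ell_i}\int\frac{dt}{1+Y_i^{\ell_ij}(t)}\le2Kmn\log(1+2M+t^*)\le CmM .
\]
Hence there are at most $CmM^2$ steps.

\emph{Global error.} Consider another solution within distance $1$ of the exact trajectory. By \eqref{eq:g2}, its distance from the exact trajectory grows at a relative rate of at most $C\sum_ig_i$. So the global error is at most $e^{CM}$ times the sum of the local errors. Since $\varrho\le e^{CM}$, the global error is at most $2^{-d}e^{CM}$. It stays below $\frac12$ if $d$ is a sufficiently large multiple of $M$. The total cost is then polynomial in $M$.
\end{proof}

\end{document}
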